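\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Hu}{\mathrm{H}}
\newcommand{\MB}{\mathrm{MB}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\interior}{int}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
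\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On the maximum bias of transport-based quantiles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Transport-based quantiles are known to have a high breakdown point. We determine how far they can be moved by contamination below that point. For arbitrary reference and target measures, we show that point masses are least favourable, and that the least contamination which moves a quantile to a prescribed location is given exactly by one auxiliary transport problem. At the Gaussian model we obtain the maximum bias of the center-outward median up to universal constants, for all dimensions $d\ge2$ and contamination levels $\eps\le1/4$. It is of order $\eps^{1/d}\big(\sqrt d+d/\sqrt{\log(1/\eps)}\big)$. For fixed $\eps<1/2$ and $d\to\infty$ it is equivalent to $d/\Phi^{-1}(1-\eps)$, although the data lie at distance $\sqrt d$ from the center. The order $d$ persists for all isotropic log-concave targets, and for the other usual reference measures. For fixed $d$ and $\eps\to0$, we find the exact constant in the rate $\eps^{1/d}$ at almost every quantile level, for any two densities. The upper bounds rest on the fact that a contamination of size $\eps$ moves at most mass $\eps$ across each level set of a difference of potentials.
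\end{abstract}

\noindent\textit{Keywords}: Center-outward quantiles, contamination model, least favourable distribution, maximum bias, optimal transport, robustness.

\noindent\textit{MSC2020 subject classifications. Primary: 62G35; secondary: 62G30, 49Q22}.

\section{Introduction}

The transport-based quantiles of \cite{CGHH,HBCM} describe a distribution $P$ on $\R^d$ by the gradient of a convex function that sends a fixed reference measure $\mu$ to $P$. Their robustness has been examined with two classical tools. Avella-Medina and Gonz\'alez-Sanz \cite{AG} and, independently, Paindaveine and Passeggeri \cite{PP} proved that the breakdown point of the quantile of order $u$ is the Tukey depth of $u$ in $\mu$. Thus the transport median has breakdown point $1/2$ in every dimension, and its sample version can be computed in polynomial time. More recently, \cite{GSWA} derived the influence function and found that it has a pole.

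Neither tool says how wrong a quantile can be when five percent of the data are bad. This is measured by the maximum bias, the criterion for which the univariate median is optimal \cite{Huber}. In this paper we determine the maximum bias of transport-based quantiles. We give an exact description of the values that a contaminated quantile can take, and we deduce sharp asymptotics for small contamination and for large dimension. The conclusion differs strongly from what the breakdown point suggests. At the standard Gaussian model, a fixed fraction of outliers moves the center-outward median by a distance of order $d$. The corresponding order is $\sqrt d$ for the spatial and coordinatewise medians \cite{LRV,CGR}, and $1$ for the Tukey median \cite{CT}.

\subsection{Least favourable contaminations}

Our starting point is a quantitative form of the question answered in \cite{AG}.

\begin{question}\label{question}
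Given a level $u$ and a location $x$, how much contamination is needed to move the quantile of order $u$ to $x$, and where should it be placed?
\end{question}

A \emph{potential} for $(\mu,\nu)$ is a proper, lower semicontinuous convex function $\varphi$ such that some coupling of $\mu$ and $\nu$ is concentrated on the graph of $\partial\varphi$. The set-valued quantile $\Q_\nu(u)$ is the union of the sets $\partial\varphi(u)$ over all potentials. Fix $\mu$ and $P$. The \emph{attainable sets} in Huber's model and in the total variation (replacement) model are
\[
A^{\Hu}_\eps(u)=\bigcup_{Q}\Q_{(1-\eps)P+\eps Q}(u)
\quad\subset\quad
A^{\TV}_\eps(u)=\bigcup_{\TV(\nu,P)\le\eps}\Q_\nu(u),
\]
where $Q$ and $\nu$ range over probability measures. The \emph{maximum bias} $\MB^{\Hu}(\eps;u)$ is the supremum of $\dist(x,\Q_P(u))$ over $x\in A^{\Hu}_\eps(u)$, and $\MB^{\TV}(\eps;u)$ is defined in the same way.

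To answer Question~\ref{question}, add a unit atom at $u$ to the reference and a unit atom at $x$ to the target. Solve the transport problem, and record how much of the first atom is \emph{not} sent to the second:
\begin{equation}\label{eq:Delta}
\Delta(u,x)=\min_{\pi}\big(1-\pi(\{(u,x)\})\big)_+ .
\end{equation}
Here $\pi$ ranges over the couplings of $\mu+\delta_u$ and $P+\delta_x$ with cyclically monotone support. Under finite second moments these are the optimal couplings for the quadratic cost. We also write $P_{\eps,x}=(1-\eps)P+\eps\delta_x$.

\begin{theorem}\label{thm:exact}
Let $\mu$ and $P$ be any probability measures on $\R^d$, let $u,x\in\R^d$ and let $\eps\in(0,1)$.
\begin{enumerate}[(i)]
\item The minimum in \eqref{eq:Delta} is attained, and
\[
\Delta(u,x)=\min\{\TV(\nu,P):\ x\in\Q_\nu(u)\}.
\]
In particular, $A^{\TV}_\eps(u)=\{x:\Delta(u,x)\le\eps\}$. An optimal $\nu$ is obtained by moving mass $\Delta(u,x)$ of $P$ to the point $x$. If $\mu$ has a density, the coupling in \eqref{eq:Delta} is unique.
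\item We have $x\in A^{\Hu}_\eps(u)$ if and only if $x\in\Q_{P_{\eps,x}}(u)$. The set $\{u: x\in A^{\Hu}_\eps(u)\}$ is convex. If $\mu$ has a density, the $\mu$-measure of this set is $\eps+(1-\eps)P(\{x\})$.
\end{enumerate}
\end{theorem}

For continuous laws on the line, $\Delta(u,x)=|F_\mu(u)-F_P(x)|$ is the error in rank. In any dimension, the Tukey depth of $u$ is the lower limit of $\Delta(u,x)$ as $x$ goes to infinity (Corollary~\ref{cor:bounds}). Part (ii) has a distribution-free reading. The ranks that an $\eps$-contamination can assign to a point $x$ which is not an atom of $P$ fill a convex set of reference probability exactly $\eps$.

\subsection{Maximum bias of the center-outward median}

The \emph{spherical uniform} distribution is the law of $V=\|V\|\Theta$, where $\|V\|$ is uniform on $[0,1]$ and $\Theta$ is independent and uniform on the unit sphere. For this reference, $\Q_P(0)$ is the center-outward median. Let $\B$ be the closed unit ball, $\Phi$ the standard normal distribution function, and $z_\eps=\Phi^{-1}(1-\eps)$.

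\begin{theorem}\label{thm:gauss}
Let $\mu$ be spherical uniform and $P=N(0,I_d)$. There are universal constants $c,C>0$ such that, for all $d\ge2$ and $\eps\in(0,1/4]$,
\[
c\,\beta\,\B\subset A^{\Hu}_\eps(0)\subset A^{\TV}_\eps(0)\subset C\beta\,\B,
\qquad
\beta=\eps^{1/d}\Big(\sqrt d+\frac{d}{\sqrt{\log(1/\eps)}}\Big).
\]
Moreover, for every fixed $\eps\in(0,1/2)$, as $d\to\infty$,
\[
\MB^{\Hu}(\eps;0)\sim\MB^{\TV}(\eps;0)\sim\frac{d}{z_\eps}.
\]
\end{theorem}

In particular, there is a universal $\kappa>0$ such that, for large $d$, a fraction $e^{-\kappa d}$ of outliers can move the median out of the ball $2\sqrt d\,\B$. This ball contains all but an exponentially small part of $P$.

\begin{remark}\label{rem:singleton}
The lower bounds are not caused by the quantile being set-valued. For $x$ in the inner ball, the proof shows that the contaminated median $\Q_{P_{\eps,x}}(0)$ is the single point $x$. The same holds in Theorems~\ref{thm:logconcave} and~\ref{thm:references} below.
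\end{remark}

\subsection{Related work}

The breakdown results of \cite{AG,PP} were extended to general convex costs in \cite{GA}. They determine when the maximum bias is infinite. The influence function of \cite{GSWA} describes the limit $\eps\to0$ for an outlier at a fixed location, under $C^{1,\alpha}$ densities on smooth convex domains. That paper also studies the set of levels sent to a point contamination. It places this set between two balls of radius of order $\eps^{1/d}$ when $d\ge3$, and in a ball of radius of order $\sqrt{\eps\log(1/\eps)}$ when $d=2$. This suggests the rate in Theorem~\ref{thm:local}, whose proof identifies the limiting shape with no smoothness assumption and no logarithm. Quantitative stability results for transport maps, such as \cite{DM}, control integrated errors by Wasserstein distances, which are unbounded on contamination neighbourhoods. We are not aware of an earlier determination of the maximum bias of a multivariate transport-based quantile.

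Several of our tools have precedents. Added atoms serve as reservoirs in the theory of partial transport \cite{CM}. The lattice structure of potentials and the resulting comparison principles are known in matching theory \cite{DG} and in optimal transport \cite{LS}, and Lemma~\ref{lem:comparison} is a version of them that needs no compactness or moments. Jin, Tu and Xiong \cite{JTX} showed that isolated singularities and obstacle solutions are extremal for the \emph{values} of solutions to the Dirichlet problem for the Monge--Amp\`ere equation, under total variation perturbations. Theorem~\ref{thm:exact} is related in spirit, but it concerns subgradients in the transport problem. Finally, since $\TV$ is symmetric, the set $A^{\TV}_\eps(u)$ computed at an observed law consists exactly of the values of the clean quantile compatible with that law. It is therefore a multivariate counterpart of the bounds of Horowitz and Manski \cite{HM}.

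\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes notation and lists the results that we quote. Section~\ref{sec:main} gives explicit bounds on $\Delta$, the finite sample form of Theorem~\ref{thm:exact}, and the asymptotics for small $\eps$ and for large $d$. All proofs are in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $\B(x,r)=x+r\B$, $\mathcal L_d$ for Lebesgue measure, $\omega_d=\mathcal L_d(\B)$ and $\bar\Phi=1-\Phi$. Recall that $(2/\sqrt d)^d\le\omega_d\le(2\pi e/d)^{d/2}$. For finite measures of equal mass, $\TV(\alpha,\beta)=(\alpha-\beta)_+(\R^d)$. The letters $c,C,c_1,\dots$ denote positive universal constants. A law is \emph{isotropic} if it has mean zero and identity covariance.

\subsection{Potentials and set-valued quantiles}

Let $\alpha,\beta$ be finite measures of equal mass. A \emph{solution} for $(\alpha,\beta)$ is a pair $(\pi,\varphi)$, where $\varphi$ is proper, lower semicontinuous and convex, and $\pi$ is a coupling concentrated on the graph of $\partial\varphi$. We call $\psi=\varphi^*$ a \emph{conjugate potential}. Thus $\varphi(v)+\psi(y)\ge\ip vy$, and equality is equivalent to $y\in\partial\varphi(v)$ and to $v\in\partial\psi(y)$.

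Couplings with cyclically monotone support always exist, and this property is preserved by weak limits \cite{Mc95}. A nonempty set is cyclically monotone if and only if it is contained in the graph of some $\partial\varphi$ \cite[Theorem~24.8]{Rock}. Hence solutions exist, and $x\in\Q_\nu(u)$ if and only if $\supp\pi\cup\{(u,x)\}$ is cyclically monotone for some coupling $\pi$ of $\mu$ and $\nu$.

If $\mu$ has a density, every potential is differentiable $\mu$-a.e. If this density is positive on a connected open set, all potentials agree there up to constants, and $\Q_\nu=\partial\varphi$ there for any of them.

Suppose that $\mu$ and $P$ have densities $g$ and $f$, and fix a potential $\varphi$. We call $u$ \emph{regular} if $\varphi$ is finite near $u$ and there are a point $x_0$ and a positive definite matrix $H$ such that
\begin{itemize}
\item $\sup_{y\in\partial\varphi(v)}\|y-x_0-H(v-u)\|=o(\|v-u\|)$ as $v\to u$;
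\item $u$ and $x_0$ are Lebesgue points of $g$ and $f$, and $g(u)=f(x_0)\det H>0$.
\end{itemize}
By Alexandrov's theorem and the Jacobian equation \cite[Section~4]{Mc97}, $\mu$-almost every $u$ is regular.

\subsection{Quoted results}

\begin{enumerate}[(F1)]
\item\label{F:JX} Let $d\ge2$. A convex function on $\R^d$ whose Monge--Amp\`ere measure equals $\mathcal L_d$ outside one point has the form $\int_0^{\|Ay+b\|}(s^d+a)^{1/d}ds$ plus an affine function, with $\det A=1$ and $a\ge0$. See \cite[Theorem~1.1]{JX}, whose proof also covers the planar case due to J\"orgens.
\item\label{F:KLS} An isotropic log-concave law in dimension $d\ge2$ satisfies a Poincar\'e inequality with constant $\Lambda_d=C\log d$ \cite{Kl}. Hence every $1$-Lipschitz function $G$ satisfies $\Var G\le\Lambda_d$ and $\PP(G\ge\E G+s)\le3e^{-s/\sqrt{\Lambda_d}}$ \cite[Section~4.4]{BGL}. The uniform law on the sphere has Poincar\'e constant $1/(d-1)$.
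\item\label{F:slicing} An isotropic log-concave density is bounded by $C^d$ \cite{KL}, and by $1$ if $d=1$ \cite{LV}.
\item\label{F:Fathi} Let $(U,Z)$ have cyclically monotone support and finite second moments, and let $U$ and $Z$ have densities bounded by $M^d$. Then $\E\ip{U-\E U}{Z}\ge d/(2\pi eM^2)$. Indeed, Fathi's inequality \cite[Theorem~1.1]{Fathi} says that the maximal value of $\E\ip{U'}{Z}$ over couplings is at least the sum of the two differential entropies minus $d\log2\pi$, when $U'$ is centered. Apply it to $U'=2\pi eM^2(U-\E U)$.
\item\label{F:gauss} If $Y\sim N(0,I_d)$ and $S$ is closed, then $\PP(Y\in S)\,\PP(\dist(Y,S)>s)\le e^{-s^2/4}$ \cite{Maurey}. The function $\tau(s)=\PP(\Theta_1>s)$ satisfies $\tau(s)\le e^{-ds^2/2}$ for $s\ge0$ \cite[Lemma~2.2]{Ball}.
\end{enumerate}

\section{Main results}\label{sec:main}

\subsection{Bounds for general measures}

The next result bounds $\Delta$ from both sides in terms of the uncontaminated problem.

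\begin{proposition}\label{prop:sandwich}
Let $\mu$ have a density, let $(\pi,\varphi)$ be a solution for $(\mu,P)$, and let $(V,Y)\sim\pi$. For $u,x\in\R^d$ and $a\in\R$, define the events
\[
E_a=\{\varphi(V)+a<\ip{x}{V-u}\},\qquad E_a'=\{\psi(Y)\le a+\ip uY\}.
\]
Then $\PP(E_a\cap E_a')\le\Delta(u,x)\le\PP(E_a\cup E_a')$.
\end{proposition}

\begin{corollary}\label{cor:bounds}
In the same setting, the following hold for every $u\in\R^d$.
\begin{enumerate}[(i)]
\item If $\|x\|\to\infty$ and $x/\|x\|\to\theta$, then $\Delta(u,x)\to\mu\{v:\ip{\theta}{v-u}>0\}$.
\item If $x_0\in\partial\varphi(u)$ and $\partial\varphi(v)\subset\B(x_0,R)$ for all $v\in\B(u,r)$, then
\[
\Delta(u,x)\ge\mu\{v\in\B(u,r):\ip{x-x_0}{v-u}>2Rr\}.
\]
\item For every $\eps\in(0,1)$, the set $A^{\TV}_\eps(u)$ contains a convex set of $P$-measure at least $\eps$.
\end{enumerate}
\end{corollary}

Minimizing over $\theta$ in (i) recovers the Tukey depth, and with it the breakdown point found in \cite{AG}. Part (ii) is a local form of the same fact. Part (iii) applies to every choice of reference measure. If $P=N(0,I_d)$, it shows that $A_\eps^{\TV}(u)$ is never contained in a ball of radius less than $\sqrt{d/e}\,\eps^{1/d}$. So for $d\ge2$ no reference measure gives a replacement bias that is linear in $\eps$, or bounded in the dimension.

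Theorem~\ref{thm:exact} also answers Question~\ref{question} for finite samples, with no assumption of general position.

\begin{corollary}\label{cor:finite}
Let $\mu_n$ and $P_n$ be empirical measures of $n$ points each, and let $\Delta_n$ be the corresponding function \eqref{eq:Delta}. The least number of observations that must be replaced to make $x$ a quantile of order $u$ is $n\Delta_n(u,x)$. If $\mu_n\to\mu$ and $P_n\to P$ weakly, $\mu$ has a density and $P(\{x\})=0$, then $\Delta_n(u,x)\to\Delta(u,x)$.
\end{corollary}

The number $n\Delta_n(u,x)$ is computed by one assignment problem of size $2n$, with ties broken in favour of the pair $(u,x)$.

\subsection{Maximum bias under small contamination}

For small $\eps$, the attainable set in Huber's model is asymptotically an explicit ellipsoid of $P$-measure $\eps$.

\begin{theorem}\label{thm:local}
Let $d\ge2$ and let $\mu$ and $P$ have arbitrary densities $g$ and $f$. At every regular point $u$, and hence $\mu$-almost everywhere,
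\[
\eps^{-1/d}\big(A^{\Hu}_\eps(u)-x_0\big)\longrightarrow
\mathcal E:=\Big(\omega_d\sqrt{f(x_0)g(u)}\Big)^{-1/d}H^{1/2}\B
\]
in Hausdorff distance as $\eps\to0$. In particular,
\[
\MB^{\Hu}(\eps;u)\sim\sqrt{\lambda_{\max}(H)}\,\bigg(\frac{\eps}{\omega_d\sqrt{f(x_0)g(u)}}\bigg)^{1/d}.
\]
Moreover, $A^{\TV}_\eps(u)\subset x_0+C_d\,\eps^{1/d}\mathcal E$ for small $\eps$, where $C_d$ depends only on $d$.
\end{theorem}

The theorem requires no moments, no continuity of the densities, and no convexity or connectedness of the supports.

\subsection{Maximum bias in high dimension}

The last assertion of Theorem~\ref{thm:gauss} is a special case of a result for log-concave laws. Let $w(P)$ be the maximum of $\E\ip\Theta Y$ over all couplings of a uniform direction $\Theta$ with $Y\sim P$.

\begin{theorem}\label{thm:logconcave}
Let $\mu$ be spherical uniform, $\eps\in(0,1/2)$ and $\delta\in(0,1)$. For $d\ge d_0(\eps,\delta)$ and every isotropic log-concave $P$, we have $c\sqrt d\le w(P)\le\sqrt d$ and
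\[
(1-\delta)\frac{\sqrt d\,w(P)}{z_\eps}\,\B\subset A^{\Hu}_\eps(0)\subset A^{\TV}_\eps(0)\subset(1+\delta)\frac{\sqrt d\,w(P)}{z_\eps}\,\B.
\]
Consequently, as $d\to\infty$, both maximum biases at $u=0$ are equivalent to $\sqrt d\,w(P)/z_\eps$, uniformly in $P$.
\end{theorem}

The other usual references are the Gaussian law and the uniform laws on a cube or a ball. After a dilation, which does not change the median, they are symmetric, isotropic and log-concave. They lead to the same order.

\begin{theorem}\label{thm:references}
Let $P=N(0,I_d)$ and $\eps\in(0,1/2)$. For $d\ge d_0(\eps)$ and every isotropic log-concave $\mu$ that is symmetric about the origin,
\[
c\sqrt\eps\,d\,\B\subset A^{\Hu}_\eps(0)\subset A^{\TV}_\eps(0)\subset\frac{10\,d}{1-2\eps}\,\B .
\]
\end{theorem}

\begin{remark}
Theorems~\ref{thm:gauss}, \ref{thm:logconcave} and~\ref{thm:references} concern the population functional. We do not treat the regime in which $d$ grows with the sample size. We also do not identify the sharp constant in Theorem~\ref{thm:references}, or the one for the replacement model in Theorem~\ref{thm:local}.
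\end{remark}

\section{Proof of main results}\label{sec:proofs}

The main tool compares two transport problems with the same source. When we pass from the first to the second, every particle moves upward for the difference of the conjugate potentials. There is no cancellation, so the mass that crosses a level is bounded by the total variation distance between the targets.

\begin{lemma}\label{lem:flux}
Let $(\pi,\varphi)$ and $(\tilde\pi,\tilde\varphi)$ be solutions for $(\alpha,\beta)$ and $(\alpha,\tilde\beta)$. Let $m$ be a measure on triples $(v,y,\tilde y)$ whose $(v,y)$-marginal is $\pi$ and whose $(v,\tilde y)$-marginal is $\tilde\pi$. Put $h=\tilde\varphi-\varphi$ and $k=\psi-\tilde\psi$. Then, $m$-a.e.,
\begin{equation}\label{eq:order}
k(y)\le h(v)\le k(\tilde y),
\end{equation}
with equality on the right if and only if $\tilde y\in\partial\varphi(v)$. For every $a\in\R$,
\begin{equation}\label{eq:flux}
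m\{k(y)\le a<k(\tilde y)\}=\tilde\beta\{k>a\}-\beta\{k>a\}\le\TV(\tilde\beta,\beta).
\end{equation}
\end{lemma}

\begin{proof}
Such an $m$ exists by the gluing lemma. The numbers $\varphi(v)$, $\tilde\varphi(v)$, $\psi(y)$ and $\tilde\psi(\tilde y)$ are finite $m$-a.e., so all terms in \eqref{eq:order} are well defined in $[-\infty,\infty]$. We have $\psi(y)=\ip vy-\varphi(v)$ and $\tilde\psi(y)\ge\ip vy-\tilde\varphi(v)$, which gives the first inequality. The second follows from $\tilde\psi(\tilde y)=\ip v{\tilde y}-\tilde\varphi(v)$ and $\psi(\tilde y)\ge\ip v{\tilde y}-\varphi(v)$, and so does the case of equality. By \eqref{eq:order}, $\{k(y)>a\}\subset\{k(\tilde y)>a\}$ up to a null set, and \eqref{eq:flux} follows.
\end{proof}

If $\beta=\tilde\beta$, taking all rational $a$ in \eqref{eq:flux} shows that $k(y)=k(\tilde y)$ a.e. Hence $\tilde y\in\partial\varphi(v)$ a.e. The next lemma uses a one-sided version of this observation.

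\begin{lemma}\label{lem:comparison}
Let $\eps\in(0,1)$ and $\nu=(1-\eps)P+\eps Q$. Let $\psi$ be a conjugate potential for $(\mu,\nu)$ that is finite at $x$, and let $\tilde\psi$ be one for $(\mu,P_{\eps,x})$. Then
\[
\hat\psi=\max\{\psi-\psi(x),\ \tilde\psi-\tilde\psi(x)\}
\]
is a conjugate potential for $(\mu,P_{\eps,x})$, and $\partial\hat\psi(x)\supset\partial\psi(x)\cup\partial\tilde\psi(x)$.
\end{lemma}

\begin{proof}
The value $\tilde\psi(x)$ is finite because $x$ is an atom of $P_{\eps,x}$. We may assume $\psi(x)=\tilde\psi(x)=0$, so that $k(x)=0$ in Lemma~\ref{lem:flux}. For $a\ge0$ we have $P_{\eps,x}\{k>a\}=(1-\eps)P\{k>a\}\le\nu\{k>a\}$, so the left side of \eqref{eq:flux} vanishes. Therefore, a.e., either $k(\tilde y)\le0$ or $k(y)=k(\tilde y)>0$.

In the first case $\hat\psi(\tilde y)=\tilde\psi(\tilde y)$, so $v\in\partial\tilde\psi(\tilde y)\subset\partial\hat\psi(\tilde y)$. In the second case $\hat\psi(\tilde y)=\psi(\tilde y)$ and equality holds in \eqref{eq:order}, so $v\in\partial\psi(\tilde y)\subset\partial\hat\psi(\tilde y)$. Thus $\tilde\pi$ is concentrated on the graph of $\partial\hat\psi^*$. The last assertion holds because $\hat\psi$ dominates $\psi$ and $\tilde\psi$ and agrees with both at $x$.
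\end{proof}

\subsection{Least favourable contaminations: proof of Theorem~\ref{thm:exact}}

\emph{Part (i).} Let $\Delta^*=\inf\{\TV(\nu,P):x\in\Q_\nu(u)\}$. Taking $\nu=\delta_x$, with potential $\ip x\cdot$, shows that $\Delta^*\le1$. Call $\lambda\ge0$ \emph{admissible} if $\mu+\lambda\delta_u$ and $P+\lambda\delta_x$ have a coupling $\pi$ such that $\supp\pi\cup\{(u,x)\}$ is cyclically monotone. We show that $\Delta^*$ is the least admissible number.

Suppose that $\lambda$ is admissible. Multiply $\pi$ by the density of $\mu$ with respect to $\mu+\lambda\delta_u$, evaluated at the first coordinate. This gives a coupling of $\mu$ with a probability measure $\nu\le P+\lambda\delta_x$. We have $x\in\Q_\nu(u)$ and $\TV(\nu,P)\le\lambda$. Hence $\Delta^*\le\lambda$.

Conversely, let $\lambda>\Delta^*$. Choose $\nu$ with $\TV(\nu,P)<\lambda$ and a solution $(\pi,\varphi)$ for $(\mu,\nu)$ with $x\in\partial\varphi(u)$. Then $(\pi+\lambda\delta_{(u,x)},\varphi)$ is a solution for $(\mu+\lambda\delta_u,\nu+\lambda\delta_x)$. Let $(\tilde\pi,\tilde\varphi)$ be a solution for $(\mu+\lambda\delta_u,P+\lambda\delta_x)$, and apply Lemma~\ref{lem:flux} to these two solutions. The values $\tilde\varphi(u)$ and $\tilde\psi(x)$ are finite, since $u$ and $x$ are atoms.

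If $x\notin\partial\tilde\varphi(u)$, then $k(x)<h(u)$. The set $\{(v,y)=(u,x)\}$ has $m$-measure at least $\lambda$, and on it $k(y)=k(x)<h(u)\le k(\tilde y)$. So \eqref{eq:flux} with $a=k(x)$ gives $\lambda\le\TV(\nu,P)$, a contradiction. Hence $x\in\partial\tilde\varphi(u)$ and $\lambda$ is admissible.

Now let $\lambda\downarrow\Delta^*$. The measures $\tilde\pi+\delta_{(u,x)}$ are tight and have cyclically monotone supports. A weak limit shows that $\Delta^*$ is admissible. By the construction above, the infimum $\Delta^*$ is then attained by some $\nu\le P+\Delta^*\delta_x$.

It remains to compare $\Delta^*$ with \eqref{eq:Delta}. Add $(1-\Delta^*)\delta_{(u,x)}$ to a coupling that witnesses the admissibility of $\Delta^*$. The result is a competitor in \eqref{eq:Delta} with value at most $\Delta^*$. Conversely, suppose that a competitor has value $\lambda<1$. Removing $(1-\lambda)\delta_{(u,x)}$ from it shows that $\lambda$ is admissible, so $\lambda\ge\Delta^*$. The last inequality is trivial if $\lambda=1$. Thus the minimum in \eqref{eq:Delta} is attained and equals $\Delta^*$.

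If $\mu$ has a density, the observation after Lemma~\ref{lem:flux} shows that two competitors in \eqref{eq:Delta} agree on $\{v\ne u\}$. They have the same second marginal, so they also agree on $\{v=u\}$.

\emph{Part (ii).} Let $x\in\partial\varphi(u)$, where $\varphi$ is a potential for $(\mu,(1-\eps)P+\eps Q)$. Lemma~\ref{lem:comparison} gives $u\in\partial\psi(x)\subset\partial\hat\psi(x)$, so $x\in\Q_{P_{\eps,x}}(u)$. The converse is trivial.

Hence $K=\{u:x\in A^{\Hu}_\eps(u)\}$ is the union of the convex sets $\partial\tilde\psi(x)$ over all conjugate potentials for $(\mu,P_{\eps,x})$. By Lemma~\ref{lem:comparison} with $Q=\delta_x$, any finitely many of these sets are contained in a single one. So $K$ is convex. If $\mu$ has a density, each $\partial\tilde\psi(x)$ coincides a.e.\ with $\{\nabla\tilde\varphi=x\}$ and has $\mu$-measure $P_{\eps,x}(\{x\})$. Every compact subset of $\interior K$ lies in a polytope with vertices in $K$, hence in one set $\partial\tilde\psi(x)$. The boundary of $K$ is negligible, so $\mu(K)=P_{\eps,x}(\{x\})$. \qed

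\subsection{General bounds: proofs of Proposition~\ref{prop:sandwich} and the corollaries}

\begin{proof}[Proof of Proposition~\ref{prop:sandwich}]
Let $\tilde\varphi$ be a potential for $(\mu,\nu)$ with $x\in\partial\tilde\varphi(u)$ and $\tilde\varphi(u)=0$. Then $\tilde\varphi(v)\ge\ip{x}{v-u}$ and $\tilde\psi(y)\ge\ip uy$. In the notation of Lemma~\ref{lem:flux}, we get $h(V)>a$ on $E_a$ and $k(Y)\le a$ on $E'_a$. By \eqref{eq:order} and \eqref{eq:flux}, $\PP(E_a\cap E_a')\le\TV(\nu,P)$. The lower bound follows from Theorem~\ref{thm:exact}.

For the upper bound, set
\[
\hat\psi=\max\{\psi,\ a+\ip u\cdot\},\qquad
\hat\varphi=\max\{\hat\psi^*,\ \ip{x}{\cdot-u}-a\}.
\]
Since $\hat\psi^*(u)\le-a$, we have $\hat\varphi(u)=-a$ and $x\in\partial\hat\varphi(u)$. Since $\hat\psi^*\le\varphi$, the function $\hat\varphi$ is finite $\mu$-a.e. It is therefore a potential for $(\mu,\nu)$, where $\nu$ is the law of $\nabla\hat\varphi(V)$.

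Outside $E_a'$ we have $\hat\psi(Y)=\psi(Y)$, so $Y\in\partial\hat\psi^*(V)$ and $\hat\psi^*(V)=\varphi(V)$. If $E_a$ also fails, then $\hat\varphi(V)=\hat\psi^*(V)$, and so $Y\in\partial\hat\varphi(V)$. Hence $\TV(\nu,P)\le\PP(\nabla\hat\varphi(V)\ne Y)\le\PP(E_a\cup E_a')$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bounds}]
(i) For fixed $a$, dominated convergence gives $\PP(E_a)\to\mu\{\ip\theta{v-u}>0\}$. The probability of $E_a'$ does not depend on $x$. It tends to $1$ as $a\to\infty$ and to $0$ as $a\to-\infty$. Apply the two bounds of Proposition~\ref{prop:sandwich}.

(ii) By translation we may assume $u=x_0=0$ and $\varphi(0)=0$. If $\|V\|\le r$, then $0\le\varphi(V)\le\ip VY\le Rr$ and $\psi(Y)=\ip VY-\varphi(V)\le Rr$. Apply the lower bound with $a=Rr$.

(iii) Let $(\tilde\pi,\tilde\varphi)$ be a solution for $((1-\eps)\mu+\eps\delta_u,P)$. Then $P(\partial\tilde\varphi(u))\ge\eps$. The law $\nu$ of $\nabla\tilde\varphi(V)$ satisfies $(1-\eps)\nu\le P$, so $\TV(\nu,P)\le\eps$. Thus $\partial\tilde\varphi(u)\subset A_\eps^{\TV}(u)$.
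\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
Replacing $\ell$ observations changes $P_n$ by at most $\ell/n$ in total variation, so at least $n\Delta_n$ replacements are needed. If $\Delta_n=1$, it suffices to replace all observations by $x$. Suppose that $\Delta_n<1$. The competitors in \eqref{eq:Delta} are the optimal couplings, and they form a face of a transportation polytope whose vertices have entries in $n^{-1}\mathbb Z$. So the minimum is attained at such a vertex. From it remove mass $1-\Delta_n$ at $(u,x)$, and then mass $\Delta_n$ from the pairs with first coordinate $u$, in multiples of $1/n$. What remains couples $\mu_n$ with an empirical measure $\nu\le P_n+\Delta_n\delta_x$ of $n$ points, and $x\in\Q_\nu(u)$.

For the convergence, minimizers $\pi_n$ in \eqref{eq:Delta} converge weakly to the unique competitor $\pi$ for $(\mu,P)$. Hence $\limsup\pi_n(\{(u,x)\})\le\pi(\{(u,x)\})$. For every $r>0$ we also have
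\[
\pi_n\big(\B(u,r)\times\B(x,r)\big)\le\pi_n(\{(u,x)\})+\mu_n(\B(u,r))+P_n(\B(x,r)).
\]
Letting $n\to\infty$ and then $r\to0$ gives $\pi(\{(u,x)\})\le\liminf\pi_n(\{(u,x)\})$.
\end{proof}

\subsection{Small contamination: proof of Theorem~\ref{thm:local}}

The change of variables $(v,y)\mapsto(H^{1/2}(v-u),H^{-1/2}(y-x_0))$ preserves cyclical monotonicity and both contamination models. So we may assume that $u=x_0=0$, $H=I_d$, $\varphi(0)=0$, and that both densities take at the origin the value $\kappa$, equal to $\sqrt{f(x_0)g(u)}$ in the original variables.

Define $r$ by $\kappa\omega_dr^d=\eps$. Dilate both spaces by $1/r$ and divide all masses by $\kappa r^d$. The resulting measures $\mu_\eps$ and $P_\eps$ have densities that converge to $1$ in $L^1_{\rm loc}$, and the contamination now has mass $\omega_d$. The potential $\varphi_\eps=r^{-2}\varphi(r\,\cdot)$ converges to $\|\cdot\|^2/2$, and $\partial\varphi_\eps(v)\to\{v\}$, both locally uniformly. We must show that the rescaled set $A^{\Hu}_\eps(0)$ converges to $\B$ and that the rescaled set $A^{\TV}_\eps(0)$ stays in $C_d\B$.

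\emph{Step 1: a uniform bound.} Choose $s=s(d)$ such that the cap $\{\|v\|\le s,\ v_1>s/2\}$ has volume $2\omega_d$, and fix $M>0$. Let $v\in M\B$ and $y\in\partial\varphi_\eps(v)$. For small $\eps$, uniformly in $v$ and $y$, we have $\|y-v\|\le s$ and $\partial\varphi_\eps(\B(v,s))\subset\B(y,2s)$. Moreover, all rotated copies of the cap centered at $v$ have $\mu_\eps$-measure larger than $\omega_d$. By Corollary~\ref{cor:bounds}(ii), a contamination of mass $\omega_d$ cannot move the quantile at $v$ to distance $8s$ or more from $y$. So, for small $\eps$, every potential $\tilde\varphi$ of such a contamination satisfies
\begin{equation}\label{eq:apriori}
\partial\tilde\varphi(v)\subset\B(v,9s)\qquad\text{for all }v\in M\B.
\end{equation}
For small $\eps$ it is also finite on a neighbourhood of $M\B$. Otherwise its convex domain would miss half of a unit ball centered in $M\B$, and this half-ball has positive $\mu_\eps$-measure. Taking $v=0$ in \eqref{eq:apriori} proves the last assertion of the theorem with $C_d=9s$.

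\emph{Step 2: the limit equation.} Let $\eps\to0$ along a sequence and let $\xi_\eps\to\xi$. Let $\tilde\varphi_\eps$ be any potential for $(\mu_\eps,(1-\eps)P_\eps+\omega_d\delta_{\xi_\eps})$, with $\tilde\varphi_\eps(0)=0$. By \eqref{eq:apriori}, along a subsequence $\tilde\varphi_\eps$ converges locally uniformly to a convex function $\phi$ on $\R^d$. The gradients converge a.e., and $\partial\phi(v)\subset\B(v,9s)$ for all $v$.

By \eqref{eq:apriori} and convexity, the radial slope of $\tilde\varphi_\eps$ outside $M\B$ is at least $M-9s$ for small $\eps$. So the preimages under $\partial\tilde\varphi_\eps$ of a bounded set are uniformly bounded. It follows that $\tilde\psi_\eps\to\phi^*$ locally uniformly, and likewise $\psi_\eps\to\|\cdot\|^2/2$. It also follows, by testing against continuous functions with compact support, that $\nabla\phi$ pushes $\mathcal L_d$ forward to $\mathcal L_d+\omega_d\delta_\xi$. The latter is therefore the Monge--Amp\`ere measure of $\phi^*$.

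We apply \ref{F:JX}. The atom forces $A\xi+b=0$ and $a=1$. Since $d\ge2$, we have $(t^d+1)^{1/d}-t\to0$ as $t\to\infty$. Hence $\nabla\phi^*(y)=A^{\top}A(y-\xi)+p+o(1)$ at infinity, for some vector $p$. As $\nabla\phi^*(y)-y$ is bounded, $A^\top A=I_d$. With $q=p-\xi$, we obtain
\[
\partial\phi^*(\xi)=\B(\xi+q,1),\qquad
\nabla\phi^*(y)=y+q+o(1),\qquad
\nabla\phi(v)=v-q+o(1),
\]
as $\|y\|,\|v\|\to\infty$.

\emph{Step 3: the shift $q$ vanishes.} Let $k=\|\cdot\|^2/2-\phi^*$, the limit of $\psi_\eps-\tilde\psi_\eps$. By \eqref{eq:flux} at level $0$ and Fatou's lemma,
\begin{equation}\label{eq:limitflux}
\mathcal L_d\{v:\ k(v)<0<k(\nabla\phi(v))\}\le\omega_d.
\end{equation}
Suppose that $q\ne0$. At infinity, $\nabla k\to-q$ and $k(\nabla\phi(v))-k(v)\to\|q\|^2$. Consider a line parallel to $q$ and sufficiently far from the origin. Along it, $k$ is monotone with slope between $\|q\|/2$ and $2\|q\|$ in absolute value, and $k(\nabla\phi(v))-k(v)>\|q\|^2/2$. The set in \eqref{eq:limitflux} therefore contains the part of this line where $-\|q\|^2/2<k<0$, which has length at least $\|q\|/4$. Since $d\ge2$, Fubini's theorem shows that the set has infinite measure. This contradiction proves that $q=0$.

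\emph{Step 4: conclusion.} The convex sets $K_\eps=\partial\tilde\psi_\eps(\xi_\eps)$ are uniformly bounded and have $\mu_\eps$-measure $\omega_d$. All their limit points lie in $\partial\phi^*(\xi)=\B(\xi,1)$. Hence the volume of $\B(\xi,1)\setminus K_\eps$ tends to zero.

If $0\in K_\eps$ along the sequence, then $\|\xi\|\le1$. By Theorem~\ref{thm:exact}(ii), all limit points of the rescaled sets $A^{\Hu}_\eps(0)$ therefore lie in $\B$. If instead $0\notin K_\eps$ along the sequence, then $K_\eps$ misses half of every ball centered at $0$, which forces $\|\xi\|\ge1$. So every $\xi\in\interior\B$ is attainable for all small $\eps$. Together with the bound of Step~1, these two facts give the Hausdorff convergence. That bound also shows that $\Q_P(u)=\{x_0\}$, and the formula for the maximum bias follows. \qed

\subsection{The center-outward median: proofs of Theorems~\ref{thm:gauss} and~\ref{thm:logconcave}}

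In this subsection $\mu$ is spherical uniform, $V=\|V\|\Theta\sim\mu$, and $t=\|x\|$. The lower bounds come from the following observation. If the set of levels sent to $x$ does not surround the origin, then half of the levels near the origin are sent to clean points, and these points constrain $x$.

\begin{lemma}\label{lem:cell}
Let $\psi$ be a conjugate potential for $(\mu,P_{\eps,x})$ and let $K=\partial\psi(x)$. Then $\mu(K)\ge\eps$. If $0\in\interior K$, then $\Q_{P_{\eps,x}}(0)=\{x\}$. If $0\notin\interior K$, then for every $\rho\in(0,1)$ the closed set
\[
S_\rho=\{y:\ \psi(y)-\psi(x)\le\rho\|y-x\|\}
\]
satisfies $P(S_\rho)\ge\rho/2$, and
\begin{equation}\label{eq:cell}
\ip vx\ge\ip vy-\rho\|y-x\|\qquad\text{for all }v\in K,\ y\in S_\rho .
\end{equation}
\end{lemma}

\begin{proof}
The levels sent to $x$ lie in $K$, so $\mu(K)\ge\eps$. The potential $\psi^*$ is affine on $K$ with slope $x$, which gives the second assertion. If $0\notin\interior K$, then $K$ lies in a halfspace whose boundary contains $0$, so $\mu(\rho\B\setminus K)\ge\rho/2$. A level $v\in\rho\B\setminus K$ is sent to some $y\ne x$ with $\psi(y)-\psi(x)\le\ip v{y-x}\le\rho\|y-x\|$. Hence $P(S_\rho)\ge P_{\eps,x}(S_\rho\setminus\{x\})\ge\rho/2$. Finally, $\ip v{y-x}\le\psi(y)-\psi(x)$ for $v\in K$, which gives \eqref{eq:cell}.
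\end{proof}

\begin{proof}[Proof of the inclusions in Theorem~\ref{thm:gauss}]
Let $L=\log(1/\eps)$ and let $F$ be the distribution function of $\|Y\|$, for $Y\sim P$. The clean coupling is $Y=F^{-1}(\|V\|)\Theta$, with potentials $\varphi(v)=\int_0^{\|v\|}F^{-1}$ on $\B$ and $\psi(y)=\int_0^{\|y\|}F$. The bounds on $\omega_d$ and Markov's inequality give
\begin{equation}\label{eq:F}
F(R)\le\big(R\sqrt{e/d}\big)^d,\qquad
F(R)\ge\Big(\frac{R}{3\sqrt d}\Big)^d\ \text{ for }R\le\sqrt d,\qquad
F(4\sqrt d)\ge\frac{15}{16}.
\end{equation}
Write $Y=(Y_1,Y')$. For $0\le s\le1/2$, the event $Y_1>2s\|Y'\|$ implies $\Theta_1>s$. Since $\bar\Phi$ is convex and decreasing on $[0,\infty)$, Jensen's inequality gives
\begin{equation}\label{eq:tau}
\tau(s)\ge\bar\Phi(2s\sqrt d)\qquad\text{for }0\le s\le1/2.
\end{equation}

\emph{Outer inclusion.} Fix $R>0$ and $\eta\in(0,1)$, and put $\rho=F(R)$. We use Proposition~\ref{prop:sandwich} with $u=0$ and $a=\int_0^RF$. If $\eta\rho\le\|V\|\le\rho$, then $E'_a$ holds and
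\[
\varphi(V)+a\le\int_0^\rho F^{-1}+\int_0^RF=\rho R\le R\|V\|/\eta .
\]
Therefore
\begin{equation}\label{eq:lens}
\Delta(0,x)\ge(1-\eta)\,F(R)\,\tau\big(R/(\eta t)\big).
\end{equation}
Take $\eta=1/2$. By \eqref{eq:F} and \eqref{eq:tau}, $\Delta(0,x)\ge(c_1R/\sqrt d)^d$ whenever $R\le\sqrt d$ and $t\ge4R$. If $\eps^{1/d}\le c_1/2$, we may choose $R=2\sqrt d\,\eps^{1/d}/c_1$. This shows that $\Delta(0,x)>\eps$ for $t\ge C\sqrt d\,\eps^{1/d}$.

If $\eps^{1/d}>c_1/2$, take $\eta=1/10$ and $R=4\sqrt d$. For $t\ge80\sqrt d$, \eqref{eq:lens} gives $\Delta(0,x)>\frac34\bar\Phi(80d/t)$. This is at least $\eps$ once $t\ge80d/z_{4\eps/3}$. Since $z_{4\eps/3}\ge c\sqrt L$ for $\eps\le1/4$, we again get $\Delta(0,x)>\eps$ for $t\ge C\beta$.

\emph{Inner inclusion.} The function $\psi_0(y)=\int_0^{\|y\|}(\eps+(1-\eps)F)$ is a conjugate potential for $(\mu,P_{\eps,0})$. By Lemma~\ref{lem:comparison}, there is a conjugate potential $\hat\psi$ for $(\mu,P_{\eps,x})$ with $\hat\psi-\hat\psi(x)\ge\psi_0-\psi_0(x)$. We apply Lemma~\ref{lem:cell} to $\hat\psi$. Assume that $0\notin\interior K$. It suffices to show that $t\ge c\beta$.

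If $y\in S_{\eps/2}$ and $\|y\|\ge t$, then
\[
\eps(\|y\|-t)\le\psi_0(y)-\psi_0(x)\le\tfrac\eps2(\|y\|+t).
\]
So $S_{\eps/2}\subset3t\B$, and $F(3t)\ge\eps/4$. By \eqref{eq:F}, $t\ge\sqrt d\,\eps^{1/d}/10$. This gives $t\ge c\beta$ when $L\ge\kappa d$, where $\kappa\in(0,1)$ is a small universal constant chosen below.

Now let $L\le\kappa d$. Then $d\ge1/\kappa$ and $\beta\le2d/\sqrt L$, and we may assume $t\le d$. Put $\rho=\eps/(128\sqrt d)$ and, for the clean coupling $(V,Y)$, consider the event
\[
\mathcal G=\big\{\|V\|\ge\eps/4,\quad\sqrt d/2\le\|Y\|\le2\sqrt d,\quad\dist(Y,S_\rho)\le\sqrt d/8\big\}.
\]
By Gaussian concentration and \ref{F:gauss}, $\PP(\mathcal G^c)\le\eps/4+2e^{-cd}+(2/\rho)e^{-d/256}$. This is at most $\eps/2$ if $\kappa$ is small enough. On $\mathcal G\cap\{V\in K\}$, apply \eqref{eq:cell} with a point $y\in S_\rho$ nearest to $Y$. Since $\ip\Theta Y=\|Y\|$ and $\|y-x\|\le3\sqrt d+t\le4d$, we get
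\[
\ip\Theta x\ge\frac{\sqrt d}2-\frac{\sqrt d}8-\frac{4\rho}{\eps}\,4d=\frac{\sqrt d}4 .
\]
Hence $\eps\le\mu(K)\le\eps/2+\exp(-d^2/(32t^2))$ by \ref{F:gauss}. As $\log(2/\eps)\le3L/2$, this gives $t\ge d/(7\sqrt L)\ge\beta/14$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:logconcave}]
Write $w=w(P)$. All error terms below are uniform in $P$ and $x$. We use that $\tau(s/\sqrt d)\to\bar\Phi(s)$ uniformly in $s$. We also use that $P(\|y\|>2\sqrt d)=o(d^{-2})$, which follows from \ref{F:KLS}.

\emph{The size of $w$.} Clearly $w\le\E\|Y\|\le\sqrt d$. Let $U$ be uniform on $\sqrt d\,\B$ and optimally coupled with $Y\sim P$. By \ref{F:slicing} and \ref{F:Fathi}, $\E\ip UY\ge cd$. On the other hand, $\E(\sqrt d-\|U\|)^2\le2/d$, so $\E\ip UY\le\sqrt d\,w+\sqrt2$. Thus $w\ge c\sqrt d$ for large $d$, with a smaller $c$.

\emph{Outer inclusion.} By Kantorovich duality there are functions $G_1$ on the sphere and $G_2$ on $\R^d$ with $G_1(\theta)+G_2(y)\ge\ip\theta y$ and $\E G_1(\Theta)+\E G_2(Y)\le w+1$. Replace $G_2$ by $\sup_\theta\{\ip\theta\cdot-G_1(\theta)\}$, and then $G_1$ by $\sup_{\|y\|\le2\sqrt d}\{\ip\cdot y-G_2(y)\}$. This does not increase either function, and the inequality persists for $\|y\|\le2\sqrt d$. Now $G_1$ is $2\sqrt d$-Lipschitz and $G_2$ is $1$-Lipschitz. By \ref{F:KLS}, $\Var G_1(\Theta)\le8$ and $\Var G_2(Y)\le\Lambda_d$. Hence, for \emph{every} coupling of $\Theta$ and $Y\sim P$,
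\begin{equation}\label{eq:everycoupling}
\PP\big(\ip\Theta Y>w+d^{1/4}\big)=o(1).
\end{equation}
Let $x\in\Q_\nu(0)$ with $x\ne0$ and $\TV(\nu,P)\le\eps$. Let $(V,\tilde Y)$ be the corresponding coupling of $\mu$ and $\nu$, and construct $Y\sim P$ with $\PP(Y\ne\tilde Y)\le\eps$. Monotonicity gives $\ip\Theta x\le\ip\Theta{\tilde Y}$. By \eqref{eq:everycoupling},
\[
\bar\Phi\big(\sqrt d\,(w+d^{1/4})/t\big)\le\eps+o(1),
\]
and therefore $t\le(1+o(1))\sqrt d\,w/z_\eps$.

\emph{Inner inclusion.} Let $t\le(1-\delta)\sqrt d\,w/z_\eps$, so that $t\le d/z_\eps$. Suppose that $0\notin\interior K$ in Lemma~\ref{lem:cell}. Take $\rho=d^{-2}$ and $S=S_\rho\cap2\sqrt d\,\B$. For large $d$ we have $P(S)\ge\rho/4$. The tail bound in \ref{F:KLS}, applied to $-\dist(\cdot,S)$, gives
\[
\E\dist(Y,S)\le\sqrt{\Lambda_d}\,\log(12d^2).
\]
The support function $h_S(\theta)=\max_{y\in S}\ip\theta y$ satisfies $h_S(\Theta)\ge\ip\Theta Y-\dist(Y,S)$ under every coupling. So $\E h_S(\Theta)\ge w-o(d^{1/4})$. It is also $2\sqrt d$-Lipschitz, so $\Var h_S(\Theta)\le8$. If $V\in K$ and $\|V\|\ge1/d$, then \eqref{eq:cell} gives
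\[
\ip\Theta x\ge h_S(\Theta)-d\rho\,(2\sqrt d+t)\ge h_S(\Theta)-2-1/z_\eps .
\]
Consequently,
\[
\eps\le\mu(K)\le\PP\big(\ip\Theta x\ge w-d^{1/4}\big)+o(1)\le\bar\Phi\big(z_\eps/(1-\delta)\big)+o(1).
\]
This is impossible for large $d$. So $0\in\interior K$ and $x\in A^{\Hu}_\eps(0)$.

Finally, $\Q_P(0)\subset A^{\TV}_{\eps'}(0)$ for every $\eps'>0$, and $z_{\eps'}\to\infty$ as $\eps'\to0$. By the outer inclusion, the clean median lies within $o(\sqrt d\,w)$ of the origin. The statement about the maximum biases follows.
\end{proof}

For $P=N(0,I_d)$ we have $w(P)=\E\|Y\|\sim\sqrt d$. This completes the proof of Theorem~\ref{thm:gauss}.

\subsection{Other reference measures: proof of Theorem~\ref{thm:references}}

Let $V\sim\mu$ and $t=\|x\|$.

\emph{Outer inclusion.} Let $x\in\Q_\nu(0)$ with $x\ne0$ and $\TV(\nu,P)\le\eps$, and let $(V,\tilde Y)$ be the corresponding coupling. By monotonicity and \ref{F:KLS}, $\ip Vx\le\|V\|\|\tilde Y\|\le4d$ with probability at least $1-\eps-o(1)$. The variable $\ip Vx/t$ is symmetric and has density at most $1$, by \ref{F:slicing}. Hence $1/2-4d/t\le\eps+o(1)$, which gives the outer inclusion for large $d$.

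\emph{Inner inclusion.} Let $\varphi$ be a potential for $(\mu,P_{\eps,x})$ and let $K=\partial\varphi^*(x)$, so that $\mu(K)=\eps$. As in Lemma~\ref{lem:cell}, it suffices to show that $0\in\interior K$ when $t\le c\sqrt\eps\,d$. Suppose that $0\notin\interior K$. By symmetry, $\PP(V/2\notin K)\ge1/2$.

An even log-concave density is nonincreasing along rays, so the law of $V/2$ is at most $2^d\mu$. Put $Z=\nabla\varphi(V/2)$. The law of $Z$ restricted to the event $\{V/2\notin K\}$ is then at most $2^dP$. Consider
\[
\mathcal G=\{V/2\notin K,\quad\|Z\|\le4\sqrt d,\quad\ip Vx\ge-4t\}.
\]
Gaussian concentration and Chebyshev's inequality give $\PP(\mathcal G)\ge\frac12-2^de^{-9d/2}-\frac1{16}\ge\frac14$. Conditionally on $\mathcal G$, the pair $(V,Z)$ has cyclically monotone support, and both $V$ and $Z$ have densities bounded by $C^d$, by \ref{F:slicing}. Isotropy gives $\|\E[V\mid\mathcal G]\|\le2$. So \ref{F:Fathi} yields
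\begin{equation}\label{eq:corr}
\E[\ip VZ\mid\mathcal G]\ge c_2d-8\sqrt d .
\end{equation}

Define
\[
G(v)=\sup\big\{\ip{v-v'/2}{z}:\ z\in\partial\varphi(v'/2),\ \|z\|\le4\sqrt d,\ \ip{v'}x\ge-4t\big\}.
\]
For $v\in K$, monotonicity gives $\ip{v-v'/2}{x-z}\ge0$ for all such $v'$ and $z$. Therefore
\begin{equation}\label{eq:GonK}
G(v)\le\ip vx+2t\qquad\text{for }v\in K.
\end{equation}
In particular $G$ is finite, and it is $4\sqrt d$-Lipschitz. By \ref{F:KLS}, $\Var G(V)\le16d\Lambda_d=o(d^2)$. On $\mathcal G$ we have $G(V)\ge\ip VZ/2$, and $|\E[G(V)\mid\mathcal G]-\E G(V)|\le2\sqrt{\Var G(V)}$. So \eqref{eq:corr} implies $\E G(V)\ge c_2d/3$ for large $d$, and hence $\PP(G(V)<c_2d/4)=o(1)$.

If $t\le c_2\sqrt\eps\,d/16$, then \eqref{eq:GonK} and Chebyshev's inequality give
\[
\eps=\mu(K)\le\PP\big(\ip Vx\ge c_2d/8\big)+o(1)\le\eps/4+o(1).
\]
This is a contradiction for large $d$. \qed

\end{document}
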